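\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\cC{{\mathcal C}}
\def\1{{\bf 1}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\wbar{\overline}
\def\loc{{\rm loc}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A short proof of the equivalence of the notions of subharmonicity for symmetric Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Kuwae proved that, for a symmetric Hunt process with a regular Dirichlet form, the weak subsolution property, the submartingale property and the sub-mean value property describe the same locally bounded functions. We give a short proof based on a weak form of Dynkin's formula for the stopped process. It needs no Riesz decomposition, time change or additive functional. It also shows that one of the two integrability hypotheses of the theorem can be dropped.
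\end{abstract}

\noindent {\bf Mathematics Subject Classification}: Primary 60J45, 31C05; Secondary 31C25, 60J25.

\medskip

\noindent {\bf Keywords and phrases:} subharmonic function, submartingale, Dirichlet form, stopped process, Dynkin's formula, Caccioppoli inequality

\section{Introduction}

Let $X$ be Brownian motion, $u$ a smooth function on $\R^d$, and $\tau_U$ the exit time from a bounded open set $U$. Dynkin's formula
$$
\bE_x[u(X_{t\wedge\tau_U})]-u(x)=\frac12\,\bE_x\int_0^{t\wedge\tau_U}\Delta u(X_s)\,ds
$$
shows that $\Delta u\geq0$ in $U$ exactly when $u(X_{t\wedge\tau_U})$ is a submartingale from every starting point. For a general symmetric Hunt process with Dirichlet form $(\E,\F)$, the inequality $\Delta u\geq 0$ is replaced by $\E(u,v)\leq0$ for non-negative test functions $v$. The equivalence is then less evident. One must derive local finiteness of the energy from the submartingale property, and control jumps to distant regions where $u$ is merely measurable and may be unbounded.

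For harmonic functions the equivalence is due to Chen \cite{C}, and Ma, Zhu and Zhu \cite{MZZ} carried it over to non-symmetric forms. Chen and Kuwae \cite{CK} proved it for subharmonic functions; see \cite{CKW} for a use of their theorem in the study of Harnack inequalities. Both \cite{C} and \cite{CK} assume a tail condition, \eqref{e:tail} below, and a finite energy condition on the harmonic extension of the tail, \eqref{e:extra} below. More recently Kuwae, Lei and Marini \cite{KLM} treated functions that need not be locally bounded. They require $u$ to be locally in the (extended) Dirichlet space on the whole state space, and they use a substitute for \eqref{e:extra}.

The proof in \cite{CK} places $\bE_\cdot[u(X_{\tau_U})]-u$ in an extended Dirichlet space and applies a Riesz decomposition, which is obtained by time change and the Revuz correspondence. From \cite{C} it takes energy computations based on the L\'evy system, and a description of functions of zero energy based on the Lyons--Zheng decomposition. For the sub-mean value property it invokes \cite[Theorem 12.4]{Dy}.

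In this paper we never need the energy of $\bE_\cdot[u(X_{\tau_U})]$. With $Q_t$ the semigroup of the process killed on leaving $U$, we use Dynkin's formula in the form
\begin{equation}\label{e:intro}
\int_U\psi(x)\big(\bE_x[u(X_{t\wedge\tau_U})]-u(x)\big)\,m(dx)=-\E\Big(u,\int_0^tQ_s\psi\,ds\Big).
\end{equation}
For bounded $\psi$ the test function on the right is bounded, so an $L^1$ condition on the tail of $u$ is enough. Read in its two directions, \eqref{e:intro} gives both implications between the analytic and the probabilistic notion. Local finiteness of the energy and uniform integrability each follow from a short computation with the symmetry of $Q_t$. The outcome is the theorem of \cite{CK} without the hypothesis \eqref{e:extra}.

Several ingredients are not new. The splitting of $u$ by a cut-off function is from \cite{C}, and the reduction of the sub-mean value property to Dynkin's criterion for supermedian functions is from \cite{CK}. We prove the version of that criterion we need (Lemma \ref{L:crit}) by adapting the classical resolvent argument, cf.~\cite[\S II.5]{BG}. Lemma \ref{L:dynkin}(ii) is a form of the Ikeda--Watanabe formula \cite{IW}, cf.~\cite[\S4.5]{FOT}, and \eqref{e:loc} is the familiar localization identity behind Caccioppoli inequalities. Beznea and C\^{\i}mpean \cite{BC} earlier used the semigroup in place of the Fukushima decomposition and the Revuz correspondence, to characterize semimartingales $u(X)$ when $u\in\F$ or the form is local.

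Section 2 contains the definitions and the theorem, and Section 3 its proof. Section 4 gives an example in which \eqref{e:tail} holds and \eqref{e:extra} fails.

\section{Main result}

The setting is that of \cite{CK}, and unexplained terms are as in \cite{FOT}. Let $E$ be a locally compact separable metric space, $m$ a Radon measure of full support, $(\E,\F)$ a regular symmetric Dirichlet form on $L^2(E;m)$, and $X=(X_t,{\mathscr F}_t,\bP_x)$ the associated Hunt process, with cemetery $\partial$. Functions vanish at $\partial$, and $X_\infty:=\partial$. For an open set $U$ put
$$
\tau_U:=\inf\{t\geq0\mid X_t\notin U\},\qquad
\F_U:=\{v\in\F\mid v=0\text{ q.e.~on }E\setminus U\}.
$$
Let $\cC(U):=\F\cap C_c(U)$, and let $\cC^+(U)$ be the set of its non-negative elements. Elements of $\F$ are always taken quasi-continuous. For $u,v\in\F$ the Beurling--Deny formula reads
\begin{equation}\label{e:BD}
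\E(u,v)=\frac12\mu^c_{\langle u,v\rangle}(E)+\frac12\int_{E\times E}(u(x)-u(y))(v(x)-v(y))J(dxdy)+\int_E uv\,d\kappa .
\end{equation}
The first term is strongly local. The jumping measure $J$ is a symmetric Radon measure off the diagonal, and its marginals charge no exceptional set \cite[\S3.2, \S4.5]{FOT}.

Write $U\Subset D$ if $U$ is open and $\wbar U$ is a compact subset of $D$. Fix an open set $D$, and call $U$ \emph{admissible} if $U\Subset D$ and $\wbar U\neq D$. We assume that $D$ is not a single point (see Remark \ref{R:main}(ii)), so that the admissible sets cover $D$. Throughout, $u$ is a nearly Borel function on $E$ that is finite q.e.

\begin{defn}\rm
The function $u$ is \emph{subharmonic in $D$} if, for each admissible $U$ and q.e.~$x$, the process $u(X_{t\wedge\tau_U})$ is a right continuous, uniformly integrable $\bP_x$-submartingale.
\end{defn}

\begin{defn}\label{D:weak}\rm
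The function $u$ is \emph{subharmonic in $D$ in the weak sense} if it is q.e.~finely continuous on $D$ and, for each admissible $U$ and q.e.~$x$, we have $\bE_x[|u|(X_{\tau_U})]<\infty$, and $u(x)\leq\bE_x[u(X_{\tau_U})]$ provided $\bP_x(\tau_U<\infty)>0$.
\end{defn}

We shall use the two conditions
\begin{gather}
\bP_x(\tau_U<\infty)>0\quad\text{for every admissible $U$ and q.e.~}x\in U,\label{e:exit}\\
\int_{U\times(E\setminus V)}|u(y)|\,J(dxdy)<\infty\quad\text{whenever }U\Subset V\Subset D.\label{e:tail}
\end{gather}
We write $u\in\F_{D,\loc}$ (resp.~$u\in(\F_D)_\loc$) if on each $U\Subset D$ the function $u$ agrees a.e.~with an element of $\F$ (resp.~$\F_D$). As in \cite{CK}, such a function is understood to be quasi-continuous on $D$. The bounded elements of $\F$ form an algebra. Hence, for $u\in L^\infty_\loc(D;m)$, membership in either space amounts to $\chi u\in\F$ for all $\chi\in\cC^+(D)$.

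Let $u\in L^\infty_\loc(D;m)$ satisfy \eqref{e:tail}. Given $U\Subset D$, choose $V$ with $U\Subset V\Subset D$ and $\phi\in\cC(D)$ with $0\leq\phi\leq1$ and $\phi=1$ on $V$. We split
\begin{equation}\label{e:split}
u=f+g,\qquad f:=\phi u,\quad g:=(1-\phi)u.
\end{equation}
Then $g=0$ on $V$, and the constants
$$
M:=\|f\|_{L^\infty(E;m)},\qquad T:=\int_{U\times E}|g(y)|\,J(dxdy)
$$
are finite. Suppose in addition that $u\in\F_{D,\loc}$, so that $f\in\F$, and let $v\in\cC(U)$. As $g$ vanishes near the support of $v$, it contributes only to the jump term in \eqref{e:BD}. So the right side of \eqref{e:BD} converges absolutely. It is again denoted by $\E(u,v)$, and by the symmetry of $J$,
\begin{equation}\label{e:ext}
\E(u,v)=\E(f,v)-\int_{U\times E}v(x)g(y)\,J(dxdy).
\end{equation}

\begin{defn}\rm
A function $u\in\F_{D,\loc}\cap L^\infty_\loc(D;m)$ satisfying \eqref{e:tail} is \emph{$\E$-subharmonic in $D$} if $\E(u,v)\leq0$ for all $v\in\cC^+(D)$.
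\end{defn}

\begin{thm}\label{T:main}
Let $u\in L^\infty_\loc(D;m)$ be a nearly Borel function on $E$ satisfying \eqref{e:tail}.
\begin{enumerate}
\item[\rm(i)] $u$ is subharmonic in $D$ if and only if $u\in(\F_D)_\loc$ and $u$ is $\E$-subharmonic in $D$.
\item[\rm(ii)] Under \eqref{e:exit}, $u$ is subharmonic in $D$ if and only if it is subharmonic in $D$ in the weak sense.
\end{enumerate}
\end{thm}

\begin{remark}\label{R:main}\rm
(i) The main theorem of \cite{CK} (Theorem 2.7 of the 2009 preprint) has the same conclusions under the further hypothesis that, for all $U\Subset V\Subset D$,
\begin{equation}\label{e:extra}
\1_U\,\bE_\cdot\big[((1-\phi)|u|)(X_{\tau_U})\big]\in(\F_U)_e .
\end{equation}
Here $\phi$ is a cut-off function equal to $1$ on $V$, and $(\F_U)_e$ is the extended Dirichlet space of $\F_U$.

(ii) The case where $D$ is a single point has to be excluded from the statement in \cite{CK} as well. No non-empty set is then admissible, so every function is subharmonic, whereas $\1_D$ is not $\E$-subharmonic if $\kappa(D)>0$. If all $U\Subset D$ are declared admissible, the proof below applies unchanged to every open $D$. \qed
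\end{remark}

\section{Proofs}

Fix an admissible set $U$ and write $\tau:=\tau_U$. Note that $m(U)<\infty$, and let $(\cdot,\cdot)$ be the inner product of $L^2(U;m)$. The killed semigroup, the stopped semigroup and the exit kernel are
$$
Q_tw(x):=\bE_x[w(X_t);t<\tau],\quad \Pi_tw(x):=\bE_x[w(X_{t\wedge\tau})],\quad Hw(x):=\bE_x[w(X_\tau)].
$$
Put $R_\alpha:=\int_0^\infty e^{-\alpha s}Q_s\,ds$ and $S_t:=\int_0^tQ_s\,ds$. The Markov property gives $Q_tHw=\bE_\cdot[w(X_\tau);t<\tau]$. Hence, if $w$ is bounded on $U$,
\begin{equation}\label{e:markov}
\Pi_tw-w=(I-Q_t)(Hw-w)\qquad\text{on }U\cap\{H|w|<\infty\}.
\end{equation}

We use the following textbook facts.
\begin{enumerate}
\item[(F1)] Every exceptional set lies in a Borel properly exceptional set. If $w=0$ a.e., then $Q_tw=0$ q.e.~and $R_\alpha w=0$ q.e., for each $t,\alpha>0$ \cite[Theorems 4.1.1, 4.2.3]{FOT}.

\item[(F2)] Quasi-continuous functions are q.e.~finely continuous. An a.e.~inequality between q.e.~finely continuous functions on an open set holds q.e.~there \cite[Theorem 4.2.2, Lemma 4.1.5]{FOT}. The function $u$ is q.e.~finely continuous on an open set $G$ if and only if $u(X_t)$ is $\bP_x$-a.s.~right continuous on $[0,\tau_G)$ for q.e.~$x$ \cite[II.4.8]{BG}.

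\item[(F3)] The semigroup $(Q_t)$ is symmetric on $L^2(U;m)$, and its Dirichlet form is $(\E,\F_U)$, with core $\cC(U)$ \cite[\S4.4]{FOT}. Thus $w\in L^2(U;m)$ lies in $\F_U$ if and only if $\sup_{t>0}t^{-1}(w,w-Q_tw)<\infty$, and the supremum is then $\E(w,w)$. A $(Q_t)$-excessive function that is finite a.e.~on $U$ is finite q.e.~on $U$ \cite[\S A.2]{CF}.

\item[(F4)] For $w\in\F$ and $\alpha>0$, put $h_\alpha:=\bE_\cdot[e^{-\alpha\tau}w(X_\tau)]$. Then $w-h_\alpha\in\F_U$, and $\E(h_\alpha,v)=-\alpha(h_\alpha,v)$ for all $v\in\F_U$ \cite[Theorem 4.3.1]{FOT}.
\end{enumerate}

By (F2), each of the three properties in Theorem \ref{T:main} implies that $u$ is q.e.~finely continuous on $D$. \emph{We therefore assume this, together with the hypotheses of the theorem, until the end of its proof.} Changing $u$ on an exceptional set affects none of these properties. So by (F1) and (F2) we may take $u$ Borel and finite, with $|f|\leq M$ everywhere in \eqref{e:split}.

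\begin{lemma}[Dynkin's formula]\label{L:dynkin}
Let $t>0$ and let $\psi\geq0$ be a bounded Borel function on $U$. Then $v:=S_t\psi\in\F_U$, $0\leq v\leq t\|\psi\|_\infty$, and
\begin{enumerate}
\item[\rm(i)] $(\psi,\Pi_tw-w)=-\E(w,v)$ for every bounded $w\in\F$;
\item[\rm(ii)] $(\psi,\Pi_tw)=\int_{U\times E}v(x)w(y)J(dxdy)$ for every Borel $w\geq0$ vanishing on $\wbar U$.
\end{enumerate}
In particular,
\begin{equation}\label{e:tT}
(1,\Pi_t|g|)\leq tT .
\end{equation}
\end{lemma}

\pf The function $v$ is in the domain of the generator of $(Q_t)$, which maps it to $Q_t\psi-\psi$. So $v\in\F_U$, and (F4) gives
$$
\E(w,v)=\E(w-h_\alpha,v)+\E(h_\alpha,v)=(w-h_\alpha,\psi-Q_t\psi)-\alpha(h_\alpha,v).
$$
As $\alpha\downarrow0$, $h_\alpha\to Hw$ boundedly. Hence $\E(w,v)=((I-Q_t)(w-Hw),\psi)$, which is (i) by \eqref{e:markov}.

For $w\in\cC(E\setminus\wbar U)$, the supports of $w$ and $v$ are disjoint, and the identity in (ii) follows from (i) and \eqref{e:BD}. Each side of this identity is the integral of $w$ against a Radon measure on $E\setminus\wbar U$. By regularity of the form, the two measures coincide. \qed

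\begin{lemma}\label{L:exit}
We have $H|g|<\infty$ q.e.~on $U$. If \eqref{e:exit} holds, then $\bP_x(\tau<\infty)=1$ for q.e.~$x\in U$.
\end{lemma}

\pf Let $Z\geq0$ be a random variable with $Z\circ\theta_t=Z$ on $\{t<\tau\}$, where $\theta_t$ is the shift, and put $z(x):=\bE_x[Z]$. If $Z$ is bounded, then $z-Q_tz=\bE_\cdot[Z;\tau\leq t]$, and the symmetry relation $(z,1-Q_t1)=(z-Q_tz,1)$ becomes
\begin{equation}\label{e:sym}
\int_U z(x)\,\bP_x(\tau\leq t)\,m(dx)=\int_U\bE_x[Z;\tau\leq t]\,m(dx).
\end{equation}
Monotone convergence extends this to unbounded $Z$.

Take $Z=|g|(X_\tau)$. By \eqref{e:tT} the right side of \eqref{e:sym} is finite for every $t$. So $z=H|g|$ is finite a.e.~on $\{x\in U\mid\bP_x(\tau<\infty)>0\}$, and it vanishes on the rest of $U$. Being $(Q_t)$-excessive, it is finite q.e.

Take $Z=\1_{\{\tau=\infty\}}$. Now the right side of \eqref{e:sym} is zero for every $t$. Under \eqref{e:exit} this gives $z=0$ a.e., and then $z=Q_1z=0$ q.e. \qed

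The three notions of subharmonicity will be compared through the condition
\begin{equation}\label{e:S}
u\leq\Pi_tu\quad m\text{-a.e.~on }U,\qquad\text{for every }t>0.
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{L:cacc}
If \eqref{e:S} holds, then $\chi u\in\F_U$ for every $\chi\in\cC(U)$.
\end{lemma}

\pf The measure $q_t(dxdy):=Q_t(x,dy)m(dx)$ on $U\times U$ is finite and symmetric. Expanding the square below, we get for every bounded $w$
\begin{equation}\label{e:loc}
(\chi w,\chi w-Q_t(\chi w))=(\chi^2w,w-Q_tw)+\frac12\int w(x)w(y)(\chi(x)-\chi(y))^2q_t(dxdy).
\end{equation}
Take $w:=f+M=u+M$ on $U$, so that $0\leq w\leq2M$. By \eqref{e:S}, $f\leq Q_tf+M(1-Q_t1)+\Pi_t|g|$ a.e.~on $U$, that is,
$$
w-Q_tw\leq2M(1-Q_t1)+\Pi_t|g| .
$$
Hence the left side of \eqref{e:loc} is at most
$$
4M^2\Big((\chi^2,1-Q_t1)+\frac12\int(\chi(x)-\chi(y))^2q_t(dxdy)\Big)+2M\|\chi\|_\infty^2\,(1,\Pi_t|g|).
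$$
By \eqref{e:loc} with $w=1$, the large bracket equals $(\chi,\chi-Q_t\chi)\leq t\,\E(\chi,\chi)$. With \eqref{e:tT} we obtain
$$
t^{-1}(\chi w,\chi w-Q_t(\chi w))\leq4M^2\E(\chi,\chi)+2M\|\chi\|_\infty^2\,T\qquad\text{for all }t>0.
$$
So $\chi w\in\F_U$ by (F3), and $\chi u=\chi w-M\chi\in\F_U$. \qed

The last lemma is needed only for part (ii) of the theorem.

\begin{lemma}[Dynkin's criterion]\label{L:crit}
Let $k\geq0$ be nearly Borel on $U$. Suppose that for every compact $K\subset U$, with $\sigma:=\tau_{U\setminus K}$,
\begin{equation}\label{e:K}
\bE_x[k(X_\sigma);\sigma<\tau]\leq k(x)\qquad\text{for q.e.~}x\in U.
\end{equation}
Then $Q_tk\leq k$ a.e.~on $U$ for every $t>0$.
\end{lemma}

\pf Since $k\wedge n$ also satisfies \eqref{e:K}, we may assume that $k$ is bounded. Let $\alpha,\beta>0$ and $w:=\alpha R_{\alpha+\beta}k$. By the resolvent equation, $w=\alpha R_\beta(k-w)$. Let $K$ be a compact subset of $B:=\{x\in U\mid w(x)\leq k(x)\}$. On $\{\sigma<\tau\}$ we have $X_\sigma\in K$, so the strong Markov property and \eqref{e:K} give, for q.e.~$x\in U$,
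\begin{align*}
w(x)&=\alpha\bE_x\int_0^\sigma e^{-\beta s}(k-w)(X_s)\,ds+\bE_x[e^{-\beta\sigma}w(X_\sigma);\sigma<\tau]\\
&\leq\alpha\|k\|_\infty R_\beta\1_{B\setminus K}(x)+k(x).
\end{align*}
Let $K$ run through an increasing sequence with $m(B\setminus K)\to0$. By (F1) we get $w\leq k$ q.e., and letting $\beta\downarrow0$,
\begin{equation}\label{e:res}
\alpha R_\alpha k\leq k\quad\text{q.e.~on }U,\qquad\text{for every }\alpha>0.
\end{equation}
The lemma follows, because $Q_tk=\lim_{n\to\infty}(\frac ntR_{n/t})^nk$ in $L^2(U;m)$. \qed

\noindent{\bf Proof of Theorem \ref{T:main}.}
Say that $u$ has property (S) if \eqref{e:S} holds for every admissible $U$. Steps 1 and 2 prove (i), and Step 3 proves (ii).

\medskip
\noindent\emph{Step 1: $u$ is subharmonic in $D$ if and only if {\rm(S)} holds.}
Necessity follows by taking expectations. Assume (S), fix an admissible $U$, and put $Y_t:=u(X_{t\wedge\tau})$. Starting outside $U$, this process is constant. For q.e.~$x\in U$ it is $\bP_x$-a.s.~right continuous by (F2), and
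$$
\sup_{t\geq0}|Y_t|\leq M+|g|(X_\tau)\in L^1(\bP_x)
$$
by Lemma \ref{L:exit}. So it is uniformly integrable.

Let $N\subset U$ be a Borel $m$-null set off which the inequality in \eqref{e:S} holds for all rational $t$. By (F1), for q.e.~$x$ we have $Q_s\1_N(x)=0$ for all rational $s>0$. For such $x$ and rational $0<s<t$,
$$
\bE_x[Y_t\mid{\mathscr F}_s]=\Pi_{t-s}u(X_s)\geq Y_s\qquad\bP_x\text{-a.s.~on }\{s<\tau\},
$$
while $Y_t=Y_s$ on $\{\tau\leq s\}$. Right continuity and dominated convergence extend the submartingale inequality to all $0\leq s<t$.

\medskip
\noindent\emph{Step 2: {\rm(S)} holds if and only if $u\in(\F_D)_\loc$ and $u$ is $\E$-subharmonic in $D$.}
Every $v\in\cC^+(D)$ is a finite sum of functions each lying in $\cC^+(U)$ for some admissible $U$. Indeed, by compactness there are such functions $\chi_1,\dots,\chi_n$ with $\sum_i\chi_i\geq v$, and we may take the successive differences of $v\wedge(\chi_1+\dots+\chi_i)$, $0\leq i\leq n$. By Lemma \ref{L:cacc}, (S) therefore implies $u\in(\F_D)_\loc$, and by (F2) $u$ is itself the quasi-continuous version. It remains to show, for $u\in(\F_D)_\loc$ and a fixed admissible $U$, that \eqref{e:S} holds if and only if $\E(u,v)\leq0$ for all $v\in\cC^+(U)$.

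Use \eqref{e:ext} to define $\E(u,v)$ for all bounded $v\in\F_U$. Then
\begin{equation}\label{e:cont}
\E(u,v_n)\to\E(u,v)\quad\text{if $v_n\to v$ in $(\F_U,\E_1)$ and }\sup_n\|v_n\|_\infty<\infty,
\end{equation}
where $\E_1:=\E+(\cdot,\cdot)$. This follows by dominated convergence, since $T<\infty$ and every $\E_1$-convergent sequence has a q.e.~convergent subsequence \cite[Theorem 2.1.4]{FOT}. Lemma \ref{L:dynkin}, applied to $f$, $g^+$ and $g^-$, gives formula \eqref{e:intro}:
\begin{equation}\label{e:key}
(\psi,\Pi_tu-u)=-\E(u,S_t\psi)\qquad\text{for all bounded Borel }\psi\geq0 .
\end{equation}

Suppose that \eqref{e:S} holds, and let $v\in\cC^+(U)$. Then $\E(u,t^{-1}S_tv)\leq0$ by \eqref{e:key}. As $t\downarrow0$, the functions $t^{-1}S_tv$ are uniformly bounded and converge to $v$ in $\E_1$, by the spectral theorem. So $\E(u,v)\leq0$ by \eqref{e:cont}.

Conversely, suppose that $\E(u,\cdot)\leq0$ on $\cC^+(U)$. Take $v_n\in\cC(U)$ converging to $S_t\psi$ in $\E_1$. The truncations $v_n^+\wedge(t\|\psi\|_\infty)\in\cC^+(U)$ have the same $\E_1$-limit \cite[Theorem 1.4.2]{FOT}, so $\E(u,S_t\psi)\leq0$ by \eqref{e:cont}. As $\psi$ is arbitrary, \eqref{e:key} yields \eqref{e:S}.

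\medskip
\noindent\emph{Step 3: the weak sense.}
Assume \eqref{e:exit} and fix an admissible $U$. Let $u$ be subharmonic in $D$. For q.e.~$x$ we have $\tau<\infty$ $\bP_x$-a.s.~by Lemma \ref{L:exit}, so the uniformly integrable submartingale $Y$ converges to $u(X_\tau)$ in $L^1(\bP_x)$. Thus $H|u|<\infty$ and $u\leq Hu$ q.e.

Conversely, let $u$ be subharmonic in the weak sense. Then $k:=Hu-u$ vanishes off $U$, and it is finite and non-negative off an exceptional set, on which we redefine it to be $0$. Let $K\subset U$ be compact and $\sigma:=\tau_{U\setminus K}$. The set $U\setminus K$ is admissible, so $\bE_\cdot[u(X_\sigma)]\geq u$ q.e. By the strong Markov property, $\bE_\cdot[Hu(X_\sigma)]=Hu$ q.e. Subtracting gives \eqref{e:K}. By \eqref{e:markov} and Lemma \ref{L:crit},
$$
\Pi_tu-u=k-Q_tk\geq0\qquad m\text{-a.e.~on }U.
$$
So (S) holds, and $u$ is subharmonic in $D$ by Step 1. \qed

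\begin{remark}\rm
Part (ii) of the theorem in \cite{CK} restates Definition \ref{D:weak} without repeating the fine continuity. Under \eqref{e:exit} the two readings agree, for the following reason.

The derivation of \eqref{e:K} and \eqref{e:res} for $k:=(Hu-u)\wedge n$ used no continuity of $u$. By \eqref{e:res}, off a properly exceptional set, $\hat k:=\lim_{\alpha\to\infty}\alpha R_\alpha k$ is $(Q_t)$-excessive and $\hat k\leq k$. Moreover $\hat k=k$ a.e. Let $\varepsilon>0$, let $K\subset\{k\geq\hat k+\varepsilon\}$ be compact, and put $\sigma_K:=\inf\{t>0\mid X_t\in K\}$. The function $p:=\bE_\cdot[(\hat k+\varepsilon)(X_{\sigma_K});\sigma_K<\tau]$ is excessive. Quasi every point of $K$ is regular for $K$ \cite[Theorem 4.1.3]{FOT}. Hence $p=\hat k+\varepsilon$ q.e.~on $K$, and $p\leq k$ q.e.~by \eqref{e:K}. The latter gives $p\leq\hat k$ a.e., and so q.e.~by (F2). Thus $K$ is exceptional, and by capacitability $k=\hat k$ q.e. Since $n$ is arbitrary, $Hu-u$ is q.e.~finely continuous on $U$. So is $u$, because $Hu^+$ and $Hu^-$ are excessive and finite q.e. \qed
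\end{remark}

\section{Example}

Condition \eqref{e:extra} follows from \eqref{e:tail} in the examples of \cite{C,CK}. It does not follow in general, even for subharmonic functions.

\begin{example}[Brownian motion on two sheets]\rm
Let $E=\R^3\times\{0,1\}$, with Lebesgue measure on each sheet. The first coordinate of $X$ is a Brownian motion, and the second changes its value at rate $1$, independently of the first. The Dirichlet form is
$$
\E(w,w)=\frac12\sum_{i=0}^1\int_{\R^3}|\nabla w(x,i)|^2dx+\int_{\R^3}(w(x,0)-w(x,1))^2dx,
$$
with $w(\cdot,i)\in W^{1,2}(\R^3)$. Let $D=\R^3\times\{0\}$. Put $u(x,1):=|x|^{-5/2}$ for $x\neq0$, and $u:=0$ elsewhere. Condition \eqref{e:tail} holds because $|x|^{-5/2}$ is locally integrable. For $v\in\cC^+(D)$,
$$
\E(u,v)=-\int_{\R^3}v(x,0)|x|^{-5/2}dx\leq0,
$$
so $u$ is subharmonic in $D$ in all three senses by Theorem \ref{T:main}.

Let $B$ be the unit ball and $U=B\times\{0\}$, and take $\phi$ supported in $D$. The part of $X$ on $U$ is Brownian motion killed at rate $1$ and on leaving $B$. Its Green function satisfies $G(x,y)\geq c|x-y|^{-1}$ for $|x|,|y|\leq1/2$. Hence, for $0<|x|\leq1/2$,
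$$
\bE_{(x,0)}[u(X_{\tau_U})]=\int_BG(x,y)|y|^{-5/2}dy\geq\frac{c}{2|x|}\int_{|y|<|x|}|y|^{-5/2}dy=4\pi c\,|x|^{-1/2}.
$$
This function is not in $L^6(B)$, whereas $(\F_U)_e=W^{1,2}_0(B)\subset L^6(B)$ by the Sobolev inequality. So \eqref{e:extra} fails.
\end{example}

\end{document}
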